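\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Disc}{\operatorname{Disc}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Trace formula and root numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

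\begin{document}

\begin{abstract}
We prove that the root numbers of cusp forms on $\GL(2)$ over any number field, ordered by analytic conductor, are equidistributed on the unit circle. For holomorphic newforms of a single level with many prime factors, we also bound the discrepancy. We use Atkin--Li twists to move the problem to small primes, where the trace formula applies.
\end{abstract}

\subjclass[2020]{11F66, 11F70, 11F72, 11F11}
\keywords{Root number, functional equation, trace formula, equidistribution, universal family, Atkin--Li twist}

\maketitle

\section{Introduction}

The functional equation of an automorphic $L$-function contains a complex number $\eps(\pi)$ of modulus one, the \emph{root number}. For Dirichlet characters it is a normalized Gauss sum. Deligne's bound for hyper-Kloosterman sums shows that the Gauss sums to a large prime modulus are equidistributed on the unit circle; see \cite{Katz}. In the philosophy of Katz and Sarnak \cite{KS, SST}, the root number plays the part of the determinant of a random matrix, so one expects the same law in families of unitary symmetry type. The most basic such family in degree two consists of all cusp forms on $\GL(2)$.

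\subsection{Root numbers and the trace formula}
Kwan and Leung \cite{KL} recently derived the functional equation of a holomorphic newform from the Petersson formula, in the spirit of Beyond Endoscopy. One of their aims was to see how the root number arises from the geometric side. For a form $f$ of weight $k$ with primitive nebentypus $\chi \pmod N$, it appears as
\begin{equation}\label{KLroot}
\eps(f) \ = \ i^{k}\chi(-1)\,\epsilon_{\chi}\,\overline{a_f(N)},
\end{equation}
where $\epsilon_\chi$ is the normalized Gauss sum and $a_f(N)$ is the normalized Fourier coefficient.

Formula \eqref{KLroot} also shows why the \emph{distribution} of $\eps(f)$ is hard to reach. The $n$-th moment of $\eps(f)$ is essentially the trace of the Hecke operator of index $N^n$, and there are only about $N^2$ forms of level $N$. Direct estimation of the geometric side is worse than trivial once $n$ exceeds a small absolute constant. Equidistribution requires every $n$. In this article we obtain cancellation in all of these moments.

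\subsection{Set-up}

Let $k\ge 2$ and $N\ge 1$ be integers. For $\chi \pmod N$ with $\chi(-1)=(-1)^k$, let $\cH_k(N,\chi)$ be the set of newforms
\[
f(z) \ = \ \sum_{m\ge 1} a_f(m)\,m^{\frac{k-1}{2}}e^{2\pi i mz}, \qquad a_f(1)=1,
\]
of weight $k$, level $N$ and nebentypus $\chi$. Let $\cH_k(N)$ be the union of these sets over $\chi$. Write $N=\prod_{p} q_p$, with $q_p$ a power of $p$, and write $\chi=\prod_p\chi_p$ accordingly. We call $p\mid N$ \emph{reversible} for $\chi$ if $\chi_p$ is primitive modulo $q_p$. For a set $E$ of such primes, let $\chi^E$ be obtained from $\chi$ by conjugating $\chi_p$ for each $p\in E$. We put
\[
S_n(m;\chi) := \sum_{f\in\cH_k(N,\chi)} a_f(m)\,\eps(f)^n, \qquad
\Disc(\cH) := \sup_{I}\left|\frac{\#\{f\in \cH: \eps(f)\in I\}}{|\cH|}-\frac{|I|}{2\pi}\right|,
\]
where $I$ runs over the arcs of the unit circle, and $\Disc(\emptyset):=0$.

Next, let $F$ be a number field with adele ring $\A$. The \emph{universal family} $\fF$ is the set of unitary cuspidal automorphic representations of $\GL_2(\A)$ whose central character is trivial on the diagonal copy of $\R_{+}$ at infinity. We write $\fq(\pi)$ for the conductor ideal of $\pi$ and $Q(\pi)=\prod_v q(\pi_v)$ for its analytic conductor, as in \cite{BM}. Let
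\[
\fF(X) \ := \ \{\pi\in\fF : Q(\pi)\le X\}.
\]
The letter $S$ denotes a finite set of places containing the archimedean ones, and $\Pi_S$ is the tempered dual of $\GL_2(F_S)/\R_+$. Functions on $\Pi_S$ are extended by zero to non-tempered representations.

\subsection{Main results}

\subsubsection{Holomorphic newforms}
We begin with a Bessel inequality for moments of root numbers. It contains the main idea in its simplest form. Here $d(\cdot)$ is the divisor function.

\begin{thm}\label{bessel}
Let $P$ be a set of $r$ primes which are reversible for $\chi$. Put $R=\prod_{p\in P}q_p$ and $H=|\cH_k(N,\chi)|$. For any $n\ge 1$, any $m\ge1$ coprime to $N$, and any $\delta>0$, we have
\[
\sum_{E\subseteq P}\big|S_n(m;\chi^E)\big|^2 \ \le \ d(m)^2\,H\left(H+O_\delta\big(2^rR^{4n}N^{\frac12+\delta}\big)\right).
\]
\end{thm}

The trivial bound for the left side is $2^r d(m)^2H^2$. There is no restriction on the size of $m$, and the error term involves $R^n$ rather than $N^n$. This leads to the following result.

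\begin{thm}\label{holo}
Suppose $N$ has $w\ge 2$ distinct prime factors. The following hold with absolute implied constants, for all $k\ge2$.
\begin{enumerate}
\item\label{holoall} We have
\[
\sum_{\chi}|\cH_k(N,\chi)|\,\Disc\big(\cH_k(N,\chi)\big) \ \ll \ |\cH_k(N)|\,\frac{\log w}{w}.
\]
In particular, $\Disc(\cH_k(N))\ll (\log w)/w$.
\item\label{holoreal} If $\chi$ is real and primitive, then $\Disc(\cH_k(N,\chi))\ll (\log w)/w$.
\end{enumerate}
\end{thm}

Thus the root numbers of the newforms on $\Gamma_1(N)$ become equidistributed along a set of levels of density one.

\subsubsection{The universal family}
Our principal result covers all cusp forms on $\GL(2)$, including Maass forms, over every number field.

\begin{thm}\label{univ}
For any number field $F$, the root numbers $\eps(\pi)$ with $\pi\in\fF(X)$ become equidistributed on the unit circle as $X\to\infty$. More precisely, for any $S$, any bounded continuous function $h$ on $\Pi_S$ and any integer $n\ne0$, we have
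\begin{equation}\label{univeq}
\sum_{\pi\in\fF(X)} c\big(\fq(\pi)\big)\,h(\pi_S)\,\eps(\pi)^n \ = \ o\big(|\fF(X)|\big),
\end{equation}
uniformly over all functions $c$ on ideals with $|c|\le 1$.
\end{thm}

So the root number is asymptotically independent of the conductor and of any fixed set of local components. This has a consequence for $L$-functions of higher degree.

\begin{cor}\label{RS}
Let $\pi_0$ be a fixed unitary cuspidal representation of $\GL_j(\A)$, with $j\ge1$. Then the root numbers of the Rankin--Selberg $L$-functions $L(s,\pi_0\times\pi)$ with $\pi\in\fF(X)$ become equidistributed on the unit circle as $X\to\infty$.
\end{cor}

\subsection{Sketch of argument}

The root number is a product of local constants. Those at small primes can be analyzed with the trace formula, but those at large primes cannot. The danger is that the large primes compensate for the small ones. This does happen in some families: an orthogonal Artin representation has root number $1$ whatever its local constants are \cite{FQ}.

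\subsubsection{Local ingredients}
Suppose $\pi_p=\mu_1\boxplus\mu_2$, where only $\mu_2$ is ramified. A suitable twist exchanges the roles of the two characters and preserves the conductor. Performing these twists at the primes of a subset $E\subseteq P$ gives a representation $\pi^E$ with
\begin{equation}\label{heart}
\eps(\pi^E) \ = \ \eps(\pi)\prod_{p\in E}u_p(\pi);
\end{equation}
see Lem.~\ref{twist}. Up to an explicit constant, $u_p(\pi)$ depends only on $\pi_p$. In particular, the unknown phases at the large primes are the same for all $2^{|P|}$ twists.

\subsubsection{Global ingredients}
Averaging the $n$-th power of \eqref{heart} over $E$ gives $\eps(\pi)^n\prod_{p\in P}(1+u_p^n)/2$. On taking absolute values, the global root number disappears. Over a number field, units obstruct the existence of the twists. We therefore allow the twisting characters to be non-trivial, but very close to trivial, at infinity. The pigeonhole principle supplies enough of them.

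\subsubsection{Trace formula}
It remains to show that the $u_p$ are independent and uniformly distributed for $p\in P$. This involves only small primes. For Thm.~\ref{bessel} we use the Eichler--Selberg formula, so that forms are counted without harmonic weights. For Thm.~\ref{univ} we use the results of Finis--Lapid \cite{FL} and Brumley--Mili\'cevi\'c \cite{BM}, which rest on Arthur's trace formula.

\subsection{Comments on the assumptions}

Some ramification of the nebentypus is necessary, since trivial nebentypus forces $\eps(f)=\pm1$. The condition $w\to\infty$ in Thm.~\ref{holo} is a limitation of our method. Equidistribution should also hold for prime levels, but we do not prove this. We also do not treat the universal family of $\GL(j)$ for $j\ge3$, where the analogous twists increase the conductor.

\subsection{Related work}

For self-dual forms the root number is a sign, so its first moment determines its distribution. That moment was studied by Iwaniec--Luo--Sarnak \cite{ILS} and Martin \cite{Ma18, Ma22} for $\GL(2)$, and by Dalal--Gerbelli-Gauthier \cite{DG} in higher rank. We are not aware of an earlier proof of equidistribution on the circle for the families considered here.

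The level-preserving twists, and their effect on Atkin--Lehner pseudo-eigenvalues, are due to Atkin and Li \cite{AL}. Lem.~\ref{twist} is an adelic version of their relations. Humphries \cite{Hu} used twists of this kind to produce multiplicities in the Laplace spectrum. The strategy of bounding an inaccessible sum through orthogonality at small primes is reminiscent of the Daboussi--K\'atai criterion \cite{Kat}. The estimates in Lem.~\ref{tracebd} follow Serre \cite{Se}. The local equidistribution in Prop.~\ref{localeq} was conjectured in \cite{BM}; see also \cite{BLM} for $F=\Q$. We include a short deduction of it from \cite{BM} and \cite{FL}.

\section{Preliminaries}

\subsection{Local constants}

Let $\psi$ be the standard additive character of $F\backslash\A$. For a representation $\sigma$ at a place $v$, put $\eps(\sigma):=\eps(1/2,\sigma,\psi_v)$. Then $\eps(\pi)=\prod_v\eps(\pi_v)$. At a finite place, $\varpi_v$ is a fixed uniformizer, $a(\sigma)$ is the conductor exponent, and $d_v$ is the exponent of the different. We use the following facts from \cite{JL, Ta}.

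We have $\eps(\mu_1\boxplus\mu_2)=\eps(\mu_1)\eps(\mu_2)$. If $v$ is finite, $\sigma$ is a representation of $\GL_j(F_v)$ with $j\le 2$, and $\eta$ is an unramified character, then
\begin{equation}\label{unrtw}
\eps(\sigma\otimes\eta) \ = \ \eta(\varpi_v)^{a(\sigma)+jd_v}\,\eps(\sigma).
\end{equation}
If $d_v=0$, unramified characters have local constant $1$. At an archimedean place, $\eps(\sigma\otimes|\cdot|^{it})=\eps(\sigma)$. Discrete series of $\GL_2(\R)$ are unchanged by twisting with the sign character.

Let $\pi$ be unitary and cuspidal, with central character $\omega$. Call a prime $\fp$ \emph{reversible} for $\pi$ if $d_\fp=0$ and $a(\pi_\fp)=a(\omega_\fp)\ge1$. By the classification of local representations, in this case
\[
\pi_\fp=\mu_1\boxplus\mu_2, \qquad \mu_1 \text{ unramified}, \quad \mu_2 \text{ ramified},
\]
and both characters are unitary.

\begin{lemma}\label{twist}
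Let $P$ be a finite set of reversible primes for $\pi$. For each $\fp\in P$, let $\eta^\fp$ be a unitary Hecke character which is unramified at all other finite places and agrees with $\omega_\fp^{-1}$ on $\cO_\fp^\times$. At each archimedean place $v$, suppose either that every $\eta^\fp_v$ has the form $|\cdot|^{it}$, or that $v$ is real and $\pi_v$ is a discrete series.

For $E\subseteq P$, put $\pi^E:=\pi\otimes\prod_{\fp\in E}\eta^\fp$. Then $\fq(\pi^E)=\fq(\pi)$ and $\eps(\pi^E)=\eps(\pi)\prod_{\fp\in E}u_\fp$, where
\begin{equation}\label{udef}
u_\fp \ := \ \mu_1(\varpi_\fp)^{2a(\pi_\fp)}\ \frac{\eps(\eta^\fp_\fp)}{\eps(\omega_\fp)}\ \prod_{\substack{v<\infty\\ v\ne\fp}}\eta^\fp_v(\varpi_v)^{a(\pi_v)+2d_v}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\fp\in E$, and write $a=a(\pi_\fp)$ and $\eta=\eta^\fp_\fp$. The character $\mu_2\eta$ is unramified, and $\mu_1\eta$ has conductor exponent $a$. Hence $a(\pi_\fp\otimes\eta)=a$. By \eqref{unrtw},
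\[
\eps(\pi_\fp\otimes\eta)=\eps(\mu_1\eta)=\mu_1(\varpi_\fp)^a\eps(\eta), \qquad
\eps(\pi_\fp)=\eps(\omega_\fp\mu_1^{-1})=\mu_1(\varpi_\fp)^{-a}\eps(\omega_\fp).
\]
The quotient gives the first two factors of \eqref{udef}.

At any finite place $v$, each remaining character $\eta^{\fp'}$, with $\fp'\in E$ and $\fp'\ne v$, is unramified. It preserves the conductor exponent, which equals $a(\pi_v)$ at every stage. It therefore multiplies the local constant by $\eta^{\fp'}_v(\varpi_v)^{a(\pi_v)+2d_v}$. The archimedean constants do not change. Now take the product over all places.
\end{proof}

\subsection{The Eichler--Selberg formula}

Put $\iota(M)=M\prod_{p\mid M}(1+1/p)$ and $\beta=\mu*\mu$, the Dirichlet inverse of the divisor function. Let $\chi$ be a character modulo $M$ with $\chi(-1)=(-1)^k$. For every $\ell\ge1$, whether or not it is coprime to $M$, the trace of the Hecke operator $T_\ell$ on $S_k(M,\chi)$ is $A_1-A_2-A_3+A_4$; see \cite[Sect.~2.3]{BC}. We need the following information on these terms:
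\begin{align*}
A_1 &= \ell^{\frac k2-1}\chi(\sqrt\ell)\,\frac{k-1}{12}\,\iota(M), \\
|A_2| &\le \sum_{t^2<4\ell}\frac{2\ell^{\frac{k-1}{2}}}{\sqrt{4\ell-t^2}}\ \rho(t)\sum_{b^2\mid t^2-4\ell}\iota(b)\,\operatorname{cl}\Big(\frac{t^2-4\ell}{b^2}\Big),\\
|A_3| &\le \ell^{\frac{k-1}{2}}d(\ell)\sum_{c\mid M}\gcd(c,M/c), \qquad\qquad |A_4|\le \sum_{b\mid \ell}b.
\end{align*}
Here $\chi(\sqrt\ell)=0$ if $\ell$ is not a square. The quantity $\operatorname{cl}(\Delta)\ll|\Delta|$ is the class number of discriminant $\Delta$, taken to be zero if $\Delta$ is not a discriminant. Finally, $\rho(t)$ is the number of roots of $x^2-tx+\ell$ modulo $M$.

\begin{lemma}\label{tracebd}
Let $\delta>0$. Uniformly in $k\ge2$, we have
\begin{equation}\label{dim}
\dim S_k(N,\chi)=\frac{k-1}{12}\,\iota(N)+O_\delta(N^{\frac12+\delta}).
\end{equation}
If $\ell>1$ is composed of primes which are reversible for $\chi$, then
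\begin{equation}\label{newtrace}
\sum_{f\in\cH_k(N,\chi)}a_f(\ell) \ \ll_\delta \ \ell^2N^{\frac12+\delta}.
\end{equation}
\end{lemma}

\begin{proof}
A monic quadratic polynomial of discriminant $\Delta\neq0$ has at most $2p^{v_p(\Delta)/2}$ roots modulo any power of $p$. Thus $\rho(t)\le d(M)\sqrt{4\ell-t^2}$. Since $\iota(b)\le b^2$, the sum over $b$ in $A_2$ is $O(\ell^{3/2})$. It follows that
\[
|A_2|+|A_3|+|A_4| \ \ll_\delta \ \ell^{\frac{k-1}{2}}\,\ell^2M^{\frac12+\delta}.
\]
Taking $\ell=1$ gives \eqref{dim}.

For \eqref{newtrace}, let $N_0$ be the conductor of $\chi$. Every prime factor of $\ell$ divides $N_0$ and does not divide $N/N_0$. Hence, for $N_0\mid M\mid N$, the term $A_1$ vanishes, and $T_\ell$ commutes with the maps $f(z)\mapsto f(bz)$ for $b\mid N/N_0$. By newform theory and Dirichlet inversion, the trace of $T_\ell$ on the new subspace of level $N$ is
\[
\sum_{N_0\mid M\mid N}\beta(N/M)\operatorname{tr}\big(T_\ell\,|\,S_k(M,\chi)\big).
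\]
Dividing by $\ell^{(k-1)/2}$ gives the result.
\end{proof}

\subsection{Counting cusp forms}\label{counting}

For an ideal $\fq$ of $F$, put
\[
\varphi_2(\fq):=\Nm\fq^2\prod_{\fp\mid\fq}(1-\Nm\fp^{-2}), \qquad \varphi^*(\fq):=\sum_{\fd\mid\fq}\beta(\fd)\varphi_2(\fq/\fd).
\]
With $x=\Nm\fp^{-2}$, the ratio $\varphi^*(\fp^e)/\Nm\fp^{2e}$ equals $1-3x$, $1-3x+3x^2$ and $(1-x)^3$ for $e=1$, $e=2$ and $e\ge3$ respectively. Hence
\begin{equation}\label{phistar}
\Nm\fq^2\ll\varphi^*(\fq)\le\Nm\fq^2, \qquad \sum_{\substack{\Nm\fq\le X\\ \fq \text{ prime to } S}}\varphi^*(\fq)\sim\kappa_SX^3 \quad\text{for some } \kappa_S>0.
\end{equation}

Normalize Haar measures so that $\GL_2(F)\R_+\backslash\GL_2(\A)$ and the groups $\GL_2(\cO_\fp)$ have volume one. Let $\mu_S$ be the resulting Plancherel measure on $\Pi_S$. The index of the Hecke congruence subgroup $K_1(\fm)$ is $\varphi_2(\fm)$. By \cite{Ca}, a generic representation of conductor $\fq\mid \fm$ has a $d(\fm/\fq)$-dimensional space of $K_1(\fm)$-fixed vectors. Consequently $\varphi^*(\fq)$ is the Plancherel mass of the representations of conductor $\fq$.

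For $\sigma\in\Pi_S$, write $q(\sigma)=\prod_{v\in S}q(\sigma_v)\ge1$. This is a continuous function of $\sigma$. Let $\fq^S(\pi)$ be the part of $\fq(\pi)$ prime to $S$. We quote two results.

\begin{lemma}[Brumley--Mili\'cevi\'c {\cite[Thm.~1.1 and Sects.~1.1, 1.4]{BM}}]\label{BMlem}
The integral $\int q^{-3}d\mu_S$ is finite. As $X\to\infty$, the number $|\fF(X)|$ is asymptotic to the Plancherel volume of the conductor ball,
\[
V(X) \ = \ \sum_{\fq \text{ prime to } S}\varphi^*(\fq)\ \mu_S\{\sigma: q(\sigma)\Nm\fq\le X\},
\]
and $V(X)\sim CX^3$ for some $C=C(F)>0$.
\end{lemma}

\begin{lemma}[Finis--Lapid \cite{FL}]\label{FLlem}
Let $h\in C_c(\Pi_S)$. As $\Nm\fm\to\infty$ through ideals prime to $S$,
\[
\sum_{\substack{\pi\in\fF\\ \fq^S(\pi)\mid\fm}}d\big(\fm/\fq^S(\pi)\big)\,h(\pi_S) \ = \ \varphi_2(\fm)\Big(\int h\,d\mu_S+o(1)\Big).
\]
\end{lemma}

This is the main limit multiplicity theorem of \cite{FL}, for $\GL(2)$ and the groups $K_1(\fm)$. These groups form a non-degenerate family, and each non-trivial $S$-unit lies in only finitely many of them. The residual spectrum is non-tempered and does not contribute.

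\section{Proof of Theorem \ref{bessel}}

In this section, $c_1,c_2,\dots$ denote complex numbers of modulus one. They may depend on $N$, $\chi$, $n$ and the primes involved, but not on $f$.

\subsection{Step 1: Twisting}

For $f\in\cH_k(N,\chi)$, let $\pi_f$ be the cuspidal representation with $L(s,\pi_f)=\sum a_f(m)m^{-s}$. Its central character is the product of the finite-order Hecke characters $\omega^{(p)}$ attached to the $\chi_p$. Every $p\in P$ is reversible for $\pi_f$, and $a_f(p)=\mu_1(p)$ has modulus one.

Apply Lem.~\ref{twist} with $\eta^p=(\omega^{(p)})^{-1}$. The representation $\pi_f^E$ has conductor $N$ and the same archimedean component as $\pi_f$. It therefore comes from a newform $f^E\in\cH_k(N,\chi^E)$. The same construction for $\chi^E$ undoes the twist, so $f\mapsto f^E$ is a bijection from $\cH_k(N,\chi)$ onto $\cH_k(N,\chi^E)$.

For $(m,N)=1$, we have $a_{f^E}(m)=a_f(m)\prod_{p\in E}\overline{\chi_p}(m)$. For $p\in P$, we have
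\begin{equation}\label{apE}
a_{f^E}(p) \ = \ \begin{cases} c_1\,a_f(p) & \text{if } p\notin E,\\ c_2\,\overline{a_f(p)} & \text{if } p\in E.\end{cases}
\end{equation}
Indeed, when $p\in E$, the unramified character of the twist comes from $\mu_2=\omega_p\mu_1^{-1}$ instead of $\mu_1$.

\subsection{Step 2: Separating the root number}

All factors of \eqref{udef} except the first are determined by $N$ and $\chi$. Thus $u_p(f)=c_3\,a_f(q_p)^2$. Put $U_E(f):=\prod_{p\in E}u_p(f)^n$. By Step 1 and Lem.~\ref{twist},
\begin{equation}\label{asinner}
\big|S_n(m;\chi^E)\big| \ = \ \Big|\sum_{f\in\cH_k(N,\chi)}a_f(m)\eps(f)^n\ U_E(f)\Big|.
\end{equation}

\subsection{Step 3: Orthogonality}

Let $E\ne E'$ be subsets of $P$, and put $E''=E'\setminus E$. Let $\ell$ be the product of $q_p^{2n}$ over the symmetric difference of $E$ and $E'$, so that $1<\ell\le R^{2n}$. Fourier coefficients of newforms are completely multiplicative at the primes dividing the level. Hence \eqref{apE} gives
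\[
U_E(f)\overline{U_{E'}(f)} \ = \ c_4\,a_{f^{E''}}(\ell).
\]
The primes of $P$ remain reversible for $\chi^{E''}$. Applying \eqref{newtrace} with this character, we obtain
\begin{equation}\label{gram}
\sum_{f\in\cH_k(N,\chi)}U_E(f)\overline{U_{E'}(f)} \ \ll_\delta \ R^{4n}N^{\frac12+\delta}.
\end{equation}
When $E=E'$, the sum equals $H$.

\subsection{Step 4: Bessel's inequality}

For vectors $x$ and $y_E$ in an inner product space, we have
\[
\sum_E|\langle x,y_E\rangle|^2 \ \le \ \|x\|^2\max_E\sum_{E'}|\langle y_E,y_{E'}\rangle|,
\]
since the norm of the Gram matrix is at most its largest absolute row sum. Take $x(f)=a_f(m)\eps(f)^n$ and $y_E=\overline{U_E}$. Deligne's bound \cite{De} gives $\|x\|^2\le d(m)^2H$. Thm.~\ref{bessel} now follows from \eqref{asinner} and \eqref{gram}. \qed

\section{Proof of Theorem \ref{holo}}

We may assume that $w$, and hence $N\ge 2^w$, is large.

\subsection{Sizes of the families}

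By \eqref{dim}, we have $|\cH_k(N,\chi)|\ll k\,\iota(N)$ for all $\chi$. If $\chi$ is primitive, there are no oldforms, so $|\cH_k(N,\chi)|\gg kN$. Summing \eqref{dim} over $\chi$ gives
\[
\dim S_k(\Gamma_1(M))=\frac{k-1}{24}\varphi_2(M)+O(kM^{7/4}).
\]
Dirichlet inversion and \eqref{phistar} then show that $|\cH_k(N)|\gg kN^2$.

\subsection{Choice of primes}

Put $K=\lfloor w/(400\log w)\rfloor$ and $L=\lfloor w/(16K)\rfloor$, so that $L\ge25\log w-1$. Consider the $L$ smallest of the prime powers $q_p$. Their product is at most $N^{L/w}\le N^{1/(16K)}$.

Let $P(\chi)$ consist of the corresponding primes which are reversible for $\chi$, and put $r(\chi)=|P(\chi)|$. Note that $P(\chi^E)=P(\chi)$ for $E\subseteq P(\chi)$. For $1\le n\le K$ we have $R^{2n}\le N^{1/8}$. So Thm.~\ref{bessel} and the Cauchy--Schwarz inequality give
\begin{equation}\label{orbitavg}
2^{-r(\chi)}\sum_{E\subseteq P(\chi)}\big|S_n(1;\chi^E)\big| \ \ll \ 2^{-r(\chi)/2}\,|\cH_k(N,\chi)|+kN^{9/10}.
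\end{equation}

\subsection{Discrepancy}

The Erd\H{o}s--Tur\'an inequality states that
\begin{equation}\label{ET}
|\cH_k(N,\chi)|\,\Disc\big(\cH_k(N,\chi)\big) \ \ll \ \frac{|\cH_k(N,\chi)|}{K}+\sum_{n\le K}\frac{|S_n(1;\chi)|}{n}.
\end{equation}

If $\chi$ is real and primitive, then $r(\chi)=L$ and $\chi^E=\chi$ for all $E$. Thus \eqref{orbitavg} gives
\[
S_n(1;\chi)\ll |\cH_k(N,\chi)|\,\big(w^{-3}+N^{-1/10}\big).
\]
Part (\ref{holoreal}) follows from \eqref{ET}.

For part (\ref{holoall}), observe that at least half of the characters modulo $q_p$ are primitive, unless $q_p=2$. Therefore
\[
\sum_{\chi \ (\mathrm{mod}\ N)}2^{-r(\chi)/2} \ \le \ \varphi(N)\Big(\frac{1+2^{-1/2}}{2}\Big)^{L-1} \ \ll \ \varphi(N)\,w^{-3}.
\]
Now sum \eqref{orbitavg} over $\chi$. The left side becomes $\sum_\chi|S_n(1;\chi)|$. Since $\varphi(N)\iota(N)\le N^2$, we obtain
\[
\sum_\chi|S_n(1;\chi)| \ \ll \ kN^2\big(w^{-3}+N^{-1/10}\big) \ \ll \ |\cH_k(N)|\,w^{-3}.
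\]
Summing \eqref{ET} over $\chi$ completes the proof. \qed

\section{Local components in the universal family}

Let $\nu_S$ be the probability measure on $\Pi_S$ proportional to $q^{-3}\mu_S$. It is the product of an archimedean measure and of probability measures $\nu_\fp$ at the finite places of $S$.

\begin{prop}\label{localeq}
\begin{enumerate}
\item\label{leq1} For every bounded continuous function $h$ on $\Pi_S$,
\[
\frac{1}{|\fF(X)|}\sum_{\pi\in\fF(X)}h(\pi_S) \ \longrightarrow \ \int h\,d\nu_S \qquad (X\to\infty).
\]
\item\label{leq2} Let $h\in C_c(\Pi_S)$, and let $W$ be a Lipschitz function on $[0,\infty)$ which vanishes on $[1,\infty)$. Suppose that $\int h(\sigma)W(t\,q(\sigma))\,d\mu_S(\sigma)=0$ for all $t>0$. Then, for any function $c$ with $|c|\le1$,
\[
\sum_{\pi\in\fF}c\big(\fq^S(\pi)\big)\,h(\pi_S)\,W\big(Q(\pi)/X\big) \ = \ o(X^3).
\]
\end{enumerate}
\end{prop}

\begin{proof}
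Let $h\in C_c(\Pi_S)$. We apply Dirichlet inversion to Lem.~\ref{FLlem}. Since $\sum_{\fd}|\beta(\fd)|\Nm\fd^{-2}$ converges, dominated convergence gives
\begin{equation}\label{newcount}
\sum_{\fq^S(\pi)=\fq}h(\pi_S) \ = \ \varphi^*(\fq)\int h\,d\mu_S+o(\Nm\fq^2) \qquad(\Nm\fq\to\infty).
\end{equation}
The functions $h(\sigma)W(t\,q(\sigma))$ with $0\le t\le1$ are supported in one compact set, and they form a compact family in the supremum norm. So \eqref{newcount} holds for them uniformly in $t$. Taking $t=\Nm\fq/X$ and summing over $\Nm\fq\le X$, we find that
\begin{equation}\label{smoothcount}
\begin{split}
\sum_{\pi\in\fF}c\big(\fq^S(\pi)\big)&h(\pi_S)W\Big(\frac{Q(\pi)}{X}\Big) \\
&= \sum_{\fq}c(\fq)\varphi^*(\fq)\int h(\sigma)W\Big(\frac{q(\sigma)\Nm\fq}{X}\Big)d\mu_S(\sigma)+o(X^3).
\end{split}
\end{equation}
This proves (\ref{leq2}).

Now take $c=1$. By \eqref{phistar} and partial summation, the right side of \eqref{smoothcount} is
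\[
\kappa_SX^3\Big(\int_0^1 3t^2W(t)\,dt\Big)\int h\,q^{-3}\,d\mu_S+o(X^3).
\]
On the other hand, Lem.~\ref{BMlem}, \eqref{phistar} and dominated convergence give $|\fF(X)|\sim\kappa_SX^3\int q^{-3}d\mu_S$. Approximating the sharp cut-off from above and below proves (\ref{leq1}) for non-negative $h\in C_c(\Pi_S)$, and hence for all $h\in C_c(\Pi_S)$.

Since $\nu_S$ has total mass one, an arbitrarily large proportion of $\fF(X)$ has $\pi_S$ in a suitable fixed compact subset of $\Pi_S$, once $X$ is large. This extends (\ref{leq1}) to bounded continuous $h$.
\end{proof}

We also need one explicit local computation. For a non-trivial character $\xi$ of $(\cO_F/\fp)^\times$, let $C_{\fp,\xi}$ be the set of representations $\mu_1\boxplus\mu_2$ with $\mu_1,\mu_2$ unitary, $\mu_1$ unramified and $\mu_2|_{\cO_\fp^\times}=\xi$. This is a connected component of the tempered dual of $\GL_2(F_\fp)$. The coordinates $(\mu_1(\varpi_\fp),\mu_2(\varpi_\fp))$ identify it with a two-dimensional torus. As $\mu_1/\mu_2$ is ramified, the Plancherel density on it is constant, and its mass is $\Nm\fp+1$; see \cite{AP}. Two consequences follow.

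\begin{itemize}
\item The function $z_\fp:=\mu_1(\varpi_\fp)/\mu_2(\varpi_\fp)$ on $C_{\fp,\xi}$ is uniformly distributed on the unit circle.
\item Since $\sum_{e\ge0}\varphi^*(\fp^e)\Nm\fp^{-3e}\le2$, we have
\begin{equation}\label{compmass}
\nu_\fp(C_{\fp,\xi}) \ \ge \ \tfrac12\,\Nm\fp^{-2}.
\end{equation}
\end{itemize}

\section{Proof of Theorem \ref{univ}}

By Prop.~\ref{localeq}.(\ref{leq1}), it suffices to prove \eqref{univeq} for $h\in C_c(\Pi_S)$ with $|h|\le1$. Fix $0<\delta<1/10$ and an integer $r$ with $2^{-r/2}<\delta$. Implied constants in this section depend only on $F$. Terms $o(X^3)$ may depend on all choices other than $c$.

\subsection{Step 1: Smoothing}

Let $W$ equal $1$ on $[0,1-\delta]$, vanish on $[1,\infty)$, and be linear in between. Put
\[
\Phi(\pi):=h(\pi_S)\,W\big(Q(\pi)/X\big).
\]
By Lem.~\ref{BMlem}, the left side of \eqref{univeq} equals
\begin{equation}\label{smoothed}
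\sum_{\pi\in\fF}c\big(\fq(\pi)\big)\Phi(\pi)\eps(\pi)^n \ + \ O(\delta X^3)+o(X^3).
\end{equation}

Let $Y$ be the group of unitary characters of $F_S^\times/\R_+$. It acts continuously on $\Pi_S$ by twisting. Choose a symmetric neighborhood $\cU$ of the identity in $Y$ which consists of characters of the form $\prod_{v\in S}|\cdot|_v^{it_v}$. Take it so small that every product $y$ of at most $r$ elements of $\cU$ satisfies
\begin{equation}\label{smalltw}
|h(\sigma\otimes y)-h(\sigma)|\le\delta, \qquad \Big|\frac{q(\sigma\otimes y)}{q(\sigma)}-1\Big|\le\delta^2
\end{equation}
whenever $\sigma$ or $\sigma\otimes y$ lies in the support of $h$.

\subsection{Step 2: Constructing the twists}

The group $\cO_S^\times$ of $S$-units is a discrete subgroup of $F_S^\times/\R_+$. Hence restriction is an open surjection from $Y$ onto the compact dual group of $\cO_S^\times$. Let $\cV$ be the image of $\cU$. It is a symmetric neighborhood of the identity.

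Let $\fp\notin S$ be a prime with $d_\fp=0$. A character $\xi$ of $(\cO_F/\fp)^\times$ induces a character of $\cO_S^\times$ by reduction. Call $\xi$ \emph{admissible} if this induced character lies in $\cV$ and $\xi^2\ne1$.

To count admissible characters, choose a neighborhood $\cV_0$ of the identity with $\cV_0\cV_0^{-1}\subseteq\cV$. Cover the dual of $\cO_S^\times$ by $J$ translates of $\cV_0$; the number $J$ does not depend on $\fp$. One translate contains the characters induced by at least $(\Nm\fp-1)/J$ of the $\xi$. Dividing these $\xi$ by one of them, we see that
\begin{equation}\label{admcount}
\#\{\xi \text{ admissible}\} \ \ge \ (\Nm\fp-1)/J-2.
\end{equation}

For admissible $\xi$, choose $y\in\cU$ which agrees with $\xi$ on $\cO_S^\times$. Consider the character of $F_S^\times\times\prod_{v\notin S}\cO_v^\times$ given by $y$ on $F_S^\times$, by $\xi^{-1}$ on $\cO_\fp^\times$, and by $1$ on the other factors. It is trivial on $\cO_S^\times$, which is the intersection of this group with $F^\times$. So it extends to a unitary Hecke character $\eta^{\fp,\xi}$, which is trivial on $\R_+$. The character $\xi^{-1}$ is admissible and differs from $\xi$. We may therefore make these choices so that
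\begin{equation}\label{inverse}
\eta^{\fp,\xi^{-1}}=(\eta^{\fp,\xi})^{-1}.
\end{equation}

\subsection{Step 3: Selecting the primes}

Call $\fp$ \emph{admissible for $\pi$} if $\pi_\fp\in C_{\fp,\xi}$ for some admissible $\xi$. By \eqref{compmass} and \eqref{admcount}, this event has $\nu_\fp$-probability at least $1/(4J\Nm\fp)$ for all large $\fp$. The sum of these probabilities diverges.

We can therefore choose a finite ordered set $T$ of primes, outside $S$ and not dividing the different, and then an integer $B$, with the following property. The set $A$ of tempered representations of $\GL_2(F_T)$ which have at least $r$ admissible primes, and all conductor exponents at most $B$, has measure at least $1-\delta$ for $\prod_{\fp\in T}\nu_\fp$.

The set $A$ is a finite union of compact connected components. By Prop.~\ref{localeq}.(\ref{leq1}) for $S\cup T$, the terms of \eqref{smoothed} with $\pi_T\notin A$ contribute $O(\delta X^3)+o(X^3)$.

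If $\pi_T\in A$, let $P(\pi)$ consist of the first $r$ primes of $T$ which are admissible for $\pi$. For each $r$-element subset $P\subseteq T$, put
\[
\fF_P:=\{\pi\in\fF:\ \pi_T\in A,\ P(\pi)=P\}.
\]

\subsection{Step 4: Averaging over the twists}

For $\pi\in\fF_P$, apply Lem.~\ref{twist} with $\eta^\fp=\eta^{\fp,\xi}$, where $\xi$ is determined by $\pi_\fp\in C_{\fp,\xi}$. Twisting by $\eta^{\fp}$ sends $C_{\fp,\xi}$ to $C_{\fp,\xi^{-1}}$. At the other primes of $T$ it is an unramified unitary twist, so it preserves temperedness, conductor exponents and each component $C_{\fp',\xi'}$. In view of \eqref{inverse}, the map $\pi\mapsto\pi^E$ is an involution of $\fF_P$ for each $E\subseteq P$.

This involution preserves $\fq(\pi)$. The function $W$ has Lipschitz constant $1/\delta$, so \eqref{smalltw} gives $\Phi(\pi^E)-\Phi(\pi)\ll\delta$. Moreover, this difference vanishes unless $Q(\pi)\le2X$.

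Replace $\pi$ by $\pi^E$ in the sum over $\fF_P$, average over $E$, and sum over $P$. By Lem.~\ref{twist}, we obtain
\begin{equation}\label{averaged}
\sum_{\pi_T\in A}c\big(\fq(\pi)\big)\Phi(\pi)\eps(\pi)^n \ = \ \sum_{\pi_T\in A}c\big(\fq(\pi)\big)\Phi(\pi)\eps(\pi)^n M(\pi) \ + \ O(\delta X^3),
\end{equation}
where
\[
M(\pi):=\prod_{\fp\in P(\pi)}\frac{1+u_\fp(\pi)^n}{2}.
\]

\subsection{Step 5: Orthogonality}

We claim that
\begin{equation}\label{meansq}
\sum_{\pi_T\in A}|\Phi(\pi)|\,|M(\pi)|^2 \ \le \ 2^{-r}|\fF(X)|+o(X^3).
\end{equation}
Fix a connected component $\mathcal{C}$ of $A$. The set $P=P(\pi)$, the characters $\eta^\fp$ and the conductor exponents at $T$ are constant on $\mathcal{C}$.

Let $\fp\in P$. By \eqref{unrtw}, $\eps(\omega_\fp)$ equals $\mu_1(\varpi_\fp)\mu_2(\varpi_\fp)$ times a constant depending only on $\xi$. Hence, for $\pi_T\in\mathcal{C}$, formula \eqref{udef} takes the form
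\[
u_\fp(\pi) \ = \ z_\fp(\pi_\fp)\ b_\fp(\pi_S)\ b'_\fp\big(\fq^{S\cup T}(\pi)\big).
\]
Here $b_\fp$ and $b_\fp'$ have modulus one. The function $b_\fp$ depends only on the conductor exponents at the finite places of $S$, so it is continuous on $\Pi_S$.

Expand
\[
|M(\pi)|^2 \ = \ \prod_{\fp\in P}\frac{2+u_\fp^n+u_\fp^{-n}}{4}
\]
into monomials $\prod_{\fp}u_\fp^{ne_\fp}$ with $e_\fp\in\{0,\pm1\}$. The constant term is $2^{-r}$. Every other monomial contributes a constant multiple of a sum as in Prop.~\ref{localeq}.(\ref{leq2}) for the set $S\cup T$, with the test function
\[
|h(\sigma_S)|\ \mathbf{1}_{\mathcal{C}}(\sigma_T)\prod_{\fp\in P}\big(b_\fp(\sigma_S)\,z_\fp(\sigma_\fp)\big)^{ne_\fp}.
\]
Some $e_\fp$ is non-zero. The corresponding $z_\fp$ is uniformly distributed on $C_{\fp,\xi}$, and the conductor is constant there. So the vanishing hypothesis of Prop.~\ref{localeq}.(\ref{leq2}) holds, and the contribution is $o(X^3)$. Summing over the finitely many components and monomials proves \eqref{meansq}.

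\subsection{Step 6: Conclusion}

By the Cauchy--Schwarz inequality and \eqref{meansq}, the sum on the right side of \eqref{averaged} has absolute value at most $2^{-r/2}|\fF(X)|+o(X^3)$. Together with \eqref{smoothed} and Step 3, this bounds the left side of \eqref{univeq} by $O(\delta X^3)+o(X^3)$. Since $\delta$ was arbitrary and $|\fF(X)|\asymp X^3$, we obtain \eqref{univeq}.

Finally, take $c=1$ and $h=1$. By Prop.~\ref{localeq}.(\ref{leq1}), only $o(X^3)$ members of $\fF(X)$ are non-tempered at $S$. Weyl's criterion now gives the equidistribution of the root numbers. \qed

\subsection{Proof of Corollary \ref{RS}}

Let $\omega_0$ be the central character of $\pi_0$. Choose $S$ to contain all places at which $\pi_0$ or $\psi$ is ramified. For $v\notin S$, the representation $\pi_{0,v}$ is induced from $j$ unramified characters. Multiplicativity of local constants \cite{JPSS} and \eqref{unrtw} give
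\[
\eps(\pi_{0,v}\times\pi_v)=\omega_{0,v}(\varpi_v)^{a(\pi_v)}\,\eps(\pi_v)^j.
\]
Hence, whenever $\pi_S$ is tempered,
\[
\eps(\pi_0\times\pi) \ = \ \omega_0\big(\fq^S(\pi)\big)\,h(\pi_S)\,\eps(\pi)^j, \qquad h(\sigma):=\prod_{v\in S}\frac{\eps(\pi_{0,v}\times\sigma_v)}{\eps(\sigma_v)^{j}}.
\]
The function $h$ is continuous on $\Pi_S$ and has modulus one. By \eqref{univeq}, the $n$-th moment of $\eps(\pi_0\times\pi)$ over $\fF(X)$ tends to zero for every $n\ne0$. The result follows from Weyl's criterion. \qed

\end{document}
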